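\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\bC{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\bN{\mathbb{N}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\Tr{\mathrm{Tr}\,}
\def\loc{\mathrm{loc}}
\def\sa{\mathrm{sa}}
\def\Aff{\mathrm{Aff}}
\def\lev{\mathrm{lev}}
\def\adr{\mathrm{adr}}
\def\ind{\mathrm{ind}}
\def\low{\mathrm{low}}

\title{\bf Exact representation of quantum spin systems\\
by a two-dimensional classical model\\ of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

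\begin{abstract}
We settle the question whether the free energy density of every quantum spin system
of finite range is that of a classical model with finitely many spin values and finite
range. For each spin size and lattice dimension we construct one classical system on
$\bZ^2$, with local hard constraints, and a linear map from translation-invariant
quantum interactions of finite range to classical ones of finite range. The map
preserves the free energy density at all temperatures, and the equilibrium states
correspond one to one. The underlying theorem extends the Hochman--Meyerovitch
characterization of entropies to whole phase diagrams. For the XY chain we prove that
neither the hard constraints nor the second dimension can be given up.
\end{abstract}

\section{Introduction}

The passage from a quantum model to an equivalent classical one is among the oldest
methods of lattice statistical mechanics. The observables of a quantum spin system form
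the $C^*$-algebra $\cA:=\bigotimes_{k\in\bZ^\nu}M_d(\bC)$, on which the translations
$\gamma_k$ act. A self-adjoint observable $A$ localized in a cube $\Lambda$ generates
the Hamiltonians
$$
H_n(A):=\sum_{\Lambda+k\subset\Lambda_n}\gamma_k(A)\,,\qquad
\Lambda_n:=\{0,\dots,n-1\}^\nu\,.
$$
Up to boundary terms, all translation-invariant interactions of finite range are of this
form. The {\it pressure} (or {\it free energy density}, apart from a factor) is
\begin{equation}\label{F-1.1}
P(A):=\lim_{n\to\infty}\frac1{n^\nu}\log\Tr e^{-H_n(A)}
=\max\{s(\omega)-\omega(A):\omega\in\cS_\gamma(\cA)\}\,,
\end{equation}
where $\cS_\gamma(\cA)$ consists of the translation-invariant states and $s$ is the mean
entropy \cite{BR,Is}. The states attaining the maximum are called the {\it equilibrium
states} of $A$. They are exactly the translation-invariant KMS states.

A classical lattice system in the sense of Ruelle \cite{Ru} is a {\it subshift of finite
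type}. This is a nonempty set $X\subset\Sigma^{\bZ^m}$, with $\Sigma$ finite, defined by
forbidding all translates of finitely many finite patterns. Vertex models, dimers and
hard-core gases are examples. An interaction of finite range is given by a {\it local
function} $f$ on $X$, that is, a real function of finitely many coordinates. Its
pressure is
\begin{equation}\label{F-1.2}
P_X(f)=\max\{h(\mu)-\mu(f):\mu\in\cM(X)\}\,,
\end{equation}
where $\cM(X)$ consists of the translation-invariant probability measures and $h$ is the
entropy per site. The maximizers are the {\it equilibrium measures} of $f$.

Our problem is whether \eqref{F-1.1} produces any thermodynamics that \eqref{F-1.2} does
not. Given $A$, are there $X$ and a local function $f$ such that
\begin{equation}\label{F-1.3}
P(\beta A)=P_X(\beta f)\qquad\text{for all }\beta\,?
\end{equation}
Can $f$ be chosen linearly in $A$, and can the equilibrium states be matched as well?

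To our knowledge the existing correspondences leave this open. Suzuki's mapping
\cite{Su} adds one dimension, but it is exact only in a limit, its couplings are
nonlinear in $\beta$, and its weights need not be positive. Obstructions to removing the
signs by local means were discussed by Hastings \cite{Ha} and by Ringel and Kovrizhin
\cite{RK}. Exact relations with planar classical models are known for special chains
\cite{Ba,HKM}; they compare the quantum ground state with a classical thermal state. The
universal models of De las Cuevas and Cubitt \cite{DC} and of Cubitt, Montanaro and
Piddock \cite{CMP} reproduce a finite system in a low-energy sector by means of
inhomogeneous couplings, and for a quantum target the simulator is again quantum.
Kucherenko and Quas \cite{KQ} and Hou, Lin and Tian \cite{HLT} realized very general
convex functions as classical pressure functions, but their potentials are only
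continuous, so the range is infinite in general. The closest result for finite range is
the theorem of Hochman and Meyerovitch \cite{HM}: the numbers $P_X(0)$ for $m=2$ are
precisely the nonnegative numbers that can be computably approximated from above.

We will answer all three questions affirmatively. There are a single subshift of finite
type $X$ on $\bZ^2$, depending only on $d$ and $\nu$, and a linear map $T$ from local
observables to local functions such that
\begin{equation}\label{F-1.4}
P(A)=P_X(TA)\qquad\text{for every local }A=A^*\,.
\end{equation}
Moreover, $\mu\mapsto\mu\circ T$ is an affine homeomorphism from the equilibrium measures
of $TA$ onto the equilibrium states of $A$. The matrix entries of $A$ are arbitrary; in
particular, they need not be computable.

The free spins in our model are placed on a deterministic background as in \cite{HM}.
What has to be added is a background whose invariant measures reproduce the simplex
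$\cS_\gamma(\cA)$. It must give every local observable exactly as a local function,
accommodate the discontinuous function $s$, and create no spurious phases. We obtain it
from the extremal decomposition of invariant states and a hierarchy of blocks.

The hard constraints are not an artifact of the method. Without them, the
high-temperature coefficients of a classical pressure satisfy a congruence which those of
the XY chain violate. Thus \eqref{F-1.3} fails for this chain whenever $X$ is a full
shift, in any dimension. It also fails for every subshift of finite type on $\bZ$.

Section 2 collects the facts about simplices and computability that we need. In Section 3
the simplex and its entropy function are described by a sequence of substitutions, and in
Section 4 such a sequence is realized by local rules in the plane. Section 5 contains the
general representation theorem and its application \eqref{F-1.4}. In Section 6 we prove
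the two impossibility statements and comment on the scope of the result.

\section{Preliminaries}

Let $K$ be a metrizable Choquet simplex. Thus each $\omega\in K$ is the barycenter of a
unique probability measure $m_\omega$ on the extreme points, and $\omega\mapsto m_\omega$
is affine. We write $\Aff(K)$ for the Banach space of continuous affine functions on $K$.
Every bounded functional on $\Aff(K)$ is a difference of positive ones, and every positive
one is a nonnegative multiple of a point evaluation \cite{Al}.

By a {\it thermodynamic system} we mean a triple $(K,s,(u_i)_{i\ge0})$, where
$s:K\to[0,\infty)$ is affine and upper semicontinuous and the functions
$u_0=1,u_1,u_2,\ldots\in\Aff(K)$ separate the points of $K$. Their span is then dense in
$\Aff(K)$. Let $V$ be the space of formal finite linear combinations of the $u_i$ with
rational coefficients. An equality in $V$ means equality of coefficients, so it is
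decidable. An inequality means the pointwise inequality on $K$. Put
$$
P(u):=\max\{s(\omega)-u(\omega):\omega\in K\}\,.
$$
The system is {\it effective} if $\{u\in V:P(u)<0\}$ is recursively enumerable, that is,
can be listed by an algorithm.

For the quantum spin system, $\cS_\gamma(\cA)$ is a metrizable Choquet simplex, and the
mean entropy $s(\omega)=\inf_nn^{-\nu}S(\omega|_{\cA_{\Lambda_n}})$ is affine and upper
semicontinuous \cite{BR,Is}. Here $S$ is the von Neumann entropy. Fix a real basis of the
Hermitian $d\times d$ matrices which contains the identity and has entries in $\bQ+i\bQ$.
The finite tensor products of its elements form a basis $A_0=\mathbf 1,A_1,\dots$ of the
space $\cA_\loc^\sa$ of local self-adjoint observables. We list them in a computable order
and set $u_i(\omega):=\omega(A_i)$.

\begin{lemma}\label{L-2.1}
The thermodynamic system $(\cS_\gamma(\cA),s,(u_i))$ is effective.
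\end{lemma}

\begin{proof}
Let $A$ be localized in a cube of side $r\le n$. For $\omega\in\cS_\gamma(\cA)$ we have
$|n^{-\nu}\omega(H_n(A))-\omega(A)|\le\nu r\|A\|/n$. Together with
$S(\omega|_{\cA_{\Lambda_n}})-\omega(H_n(A))\le\log\Tr e^{-H_n(A)}$, this gives
$$
P(A)\le\frac1{n^\nu}\log\Tr e^{-H_n(A)}+\frac{\nu r\|A\|}n\,.
$$
The right-hand side tends to $P(A)$, and it can be computed to any accuracy when $A$ is a
rational combination of the $A_i$. So $P(A)<0$ holds if and only if the right-hand side is
negative for some $n$, which an algorithm will eventually detect.
\end{proof}

In the rest of this section and in Section 3, $(K,s,(u_i))$ is any effective system. We
fix an integer $D$ with $c:=\log D>\max s$.

\begin{lemma}\label{L-2.2}
The set $\{u\in V:u>0\}$ is recursively enumerable. Moreover, there is a computable
sequence $1=g_0>g_1>g_2>\cdots>0$ in $V$ such that $cg_k\to s$ pointwise.
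\end{lemma}

\begin{proof}
Since $s$ is nonnegative and bounded, $u>0$ if and only if $P(nu)<0$ for some $n\in\bN$.
Similarly, $cu>s$ if and only if $P(ru)<0$ for some rational $r\in(0,c)$. Hence
$G:=\{u\in V:cu>s\}$ has a computable listing $e_1,e_2,\dots$, and $1\in G$.

The continuous affine strict majorants of an upper semicontinuous affine function are
directed downwards and have that function as their infimum \cite[\S I.1]{Al}. Each of them
exceeds the function by a positive constant. By density of $V$, any two elements of $G$
therefore strictly dominate a third, and $\inf G=s/c$. We find $g_k$ by searching for an
element of $G$ with $g_k<g_{k-1}$ and $g_k<e_k$.
\end{proof}

A number or vector is {\it triadic} if its entries belong to $\bZ[1/3]$. The next lemma is
the only place where we use that $K$ is a simplex.

\begin{lemma}\label{L-2.3}
Let $w\in V^m$ and let $O\subset\bR^m$ be an open set containing $w(K)$. Then there are a
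finite set $L$, triadic points $z_a\in O$ and elements $q_a\in V$, $a\in L$, such that
$$
q_a>0\,,\qquad\sum_aq_a=1\,,\qquad\sum_aq_az_a=w\,.
$$
\end{lemma}

\begin{proof}
Cover $w(K)$ by the interiors of finitely many closed cubes which lie in $O$ and have
triadic vertices. Let $z_a$, $a\in L$, be these vertices. The linear map
$Z:\bR^L\to\bR^{1+m}$, $Zp:=\sum_ap_a(1,z_a)$, is onto and has a rational right inverse
$Z^+$. Since $w(K)$ is interior to the convex hull of the $z_a$, it lies in the polytope
$\{\sum p_az_a:p_a\ge\delta,\ \sum p_a=1\}$ for some $\delta>0$. Triangulating this
polytope, we get Borel functions $\chi_a:w(K)\to[\delta,1]$ with $Z\chi(z)=(1,z)$. We make
them affine by means of the extremal decomposition:
$$
E_a(\omega):=\int\chi_a(w(\psi))\,dm_\omega(\psi)\,.
$$
(This is how mean field energies are expressed in \cite[Lemma 3.1]{HMOP}.) Then
$E_a\ge\delta$ and $ZE=(1,w)$, but $E_a$ need not be continuous.

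We claim that $(1,w)$ is nevertheless in the norm closure of the convex set
$\{Zp:p\in\Aff(K)^L,\ p_a\ge\delta\}$. Otherwise there are bounded functionals
$\phi_0,\dots,\phi_m$ on $\Aff(K)$ such that, with $\phi^a:=\phi_0+\sum_iz_{a,i}\phi_i$,
\begin{equation}\label{F-2.1}
\phi_0(1)+\sum_{i=1}^m\phi_i(w_i)<\inf\Bigl\{\sum_a\phi^a(p_a):p_a\ge\delta\Bigr\}\,.
\end{equation}
The infimum being finite, each $\phi^a$ is positive, and the infimum equals
$\delta\sum_a\phi^a(1)$. Writing a functional as a combination of point evaluations
extends it to all affine functions on $K$. This extension is well defined and linear in
the functional, because a linear relation between point evaluations amounts to an equality
of two convex combinations in $K$. Hence the left-hand side of \eqref{F-2.1} is
$\sum_a\phi^a(E_a)\ge\delta\sum_a\phi^a(1)$, a contradiction.

By density we can now choose $\tilde q\in V^L$ with $\tilde q_a\ge\delta/2$ and with
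$(1,w)-Z\tilde q$ uniformly as small as we wish. Then
$q:=\tilde q+Z^+\bigl((1,w)-Z\tilde q\bigr)$ has the required properties.
\end{proof}

\section{Representation by substitutions}

Every metrizable simplex is an inverse limit of finite-dimensional ones \cite{LL,EHS}.
Downarowicz \cite{Do} realized all such simplices by Toeplitz subshifts, and Downarowicz
and Serafin \cite{DS} prescribed the entropy function in addition. We need a computable
inverse limit in which each $u_i$ is represented exactly at a finite stage. Below,
probability vectors are rows, and inequalities between vectors or matrices hold entrywise.

\begin{lemma}\label{L-3.1}
There is a computable sequence of finite sets $L_k$, rows $q_k\in V^{L_k}$, columns
$t_k,y_k\in\bQ^{L_k}$ $(k\ge0)$ and triadic stochastic $L_k\times L_{k-1}$ matrices $M_k$
$(k\ge1)$, where $L_0$ is a singleton and $q_0=t_0=y_0=1$, with the following properties.
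\begin{itemize}
\item[\rm(a)] The map $\omega\mapsto(q_k(\omega))_k$ is an affine homeomorphism of $K$
onto the set of sequences $(p_k)$ of probability vectors on $L_k$ with $p_{k-1}=p_kM_k$.
\item[\rm(b)] $u_k=q_ky_k$ and $g_k=q_kt_k$.
\item[\rm(c)] $0<t_k<M_kt_{k-1}$ for $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
We proceed by induction, keeping $q_k>0$ with entries summing to $1$. As soon as $q_j$ is
constructed, Lemma \ref{L-2.2} provides a computable list of all $v\in\bQ^{L_j}$ with
$q_jv>0$. At stage $k$, let $R_k$ consist of the columns $M_{k-1}\cdots M_{j+1}v$, where
$j<k$ and $v$ is among the first $k$ members of the $j$th list. Then $q_{k-1}v'>0$ for all
$v'\in R_k$.

Identify the rows $p\in\bR^{L_{k-1}}$ of sum $1$ with a Euclidean space by omitting one
coordinate. The open set
$$
O:=\{(p,t,y):p>0,\ \ 0<t<pt_{k-1},\ \ pv'>0\text{ for all }v'\in R_k\}
$$
contains the range of $w:=(q_{k-1},g_k,u_k)$, since $0<g_k<g_{k-1}=q_{k-1}t_{k-1}$. Apply
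Lemma \ref{L-2.3} and write its points as $(M_k(a,\cdot),t_k(a),y_k(a))$, $a\in L_k$. We
obtain $q_k>0$ of sum $1$ such that (b) and (c) hold and
\begin{equation}\label{F-3.1}
q_{k-1}=q_kM_k\,,\qquad M_kv'>0\quad(v'\in R_k)\,.
\end{equation}
These requirements concern finitely many rational numbers. All are decidable except
$q_k>0$, which can be confirmed by Lemma \ref{L-2.2}. So an exhaustive search finds a
solution.

The map in (a) is continuous and affine, and it is injective by (b). Let $(p_k)$ be a
sequence as in (a), and suppose that $p_j\notin q_j(K)$ for some $j$. There is a rational
$v$ with $q_jv>0>p_jv$. For large $k$, \eqref{F-3.1} gives $M_k\cdots M_{j+1}v>0$, whence
$p_jv=p_kM_k\cdots M_{j+1}v>0$, a contradiction. Thus the compact sets
$\{\omega:q_j(\omega)=p_j\}$ are nonempty. They decrease with $j$, so they have a common
point.
\end{proof}

A {\it substitution sequence} $\sigma$ consists of nonempty finite sets $B_k$ ($k\ge0$)
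and maps $\sigma_k:B_k\to B_{k-1}^{N_k}$ ($k\ge1$), where $N_k=3^{r_k}$ and $r_k\ge1$. We
denote by $K(\sigma)$ the compact convex set of sequences $p=(p_k)$ of probability vectors
on $B_k$ satisfying
\begin{equation}\label{F-3.2}
p_{k-1}(b)=\sum_{a\in B_k}p_k(a)\,\frac{\#\{i:\sigma_k(a)_i=b\}}{N_k}\,.
\end{equation}
We now attach a switch to each letter. The largest possible density of switches that are
on will be proportional to the entropy.

\begin{prop}\label{P-3.2}
There are a computable substitution sequence $\sigma$ with $B_0=\{0,1\}$, a computable
sequence of columns $\tilde y_k\in\bQ^{B_k}$ and a continuous affine map
$\pi_0:K(\sigma)\to K$ such that
\begin{equation}\label{F-3.3}
u_k(\pi_0(p))=p_k\tilde y_k\,,\qquad c\,p_0(1)\le s(\pi_0(p))\,.
\end{equation}
For each $\omega\in K$, exactly one $p\in\pi_0^{-1}(\omega)$ satisfies
$c\,p_0(1)=s(\omega)$.
\end{prop}

\begin{proof}
Let $N_k$ be the least power of $3$ such that $N_k>k$ and $N_kM_k$ is integral. For
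$a\in L_k$ let $b_1(a)\cdots b_{N_k}(a)$ be the lexicographically first word over
$L_{k-1}$ with letter frequencies $M_k(a,\cdot)$. Starting from $\alpha_0:=1$, define
columns $\alpha_k$ by
$$
\alpha_k(a):=\frac1{N_k}\sum_{i\le\ell(a)}\alpha_{k-1}(b_i(a))\,,
$$
where $\ell(a)\le N_k$ is the least integer for which this is at least $t_k(a)$. It exists
because, inductively, $M_k\alpha_{k-1}\ge M_kt_{k-1}>t_k$. As $\alpha_{k-1}\le1$, we have
\begin{equation}\label{F-3.4}
0<t_k\le\alpha_k\le t_k+1/N_k\,.
\end{equation}
Put $M_k'(a,b):=N_k^{-1}\#\{i\le\ell(a):b_i(a)=b\}$. Then $0\le M_k'\le M_k$ and
$\alpha_k=M_k'\alpha_{k-1}$.

Set $B_k:=L_k\times\{0,1\}$, $\tilde y_k(a,\eps):=y_k(a)$ and
$$
\sigma_k(a,\eps)_i:=\begin{cases}
(b_i(a),\eps)&\text{if }i\le\ell(a),\\
(b_i(a),0)&\text{if }i>\ell(a).
\end{cases}
$$
Equation \eqref{F-3.2} says that the marginals of $p_k$ on $L_k$ are linked by the
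matrices $M_k$, and that the rows $p_k':=p_k(\cdot,1)$ are linked by the matrices $M_k'$.
By Lemma \ref{L-3.1}\,(a) the marginals are $q_k(\omega)$ for a unique
$\omega=:\pi_0(p)$. This gives the first formula of \eqref{F-3.3}. It also identifies
$\pi_0^{-1}(\omega)$ with the set of solutions of
\begin{equation}\label{F-3.5}
0\le p_k'\le q_k(\omega)\,,\qquad p_{k-1}'=p_k'M_k'\,.
\end{equation}

Since $q_{k+1}(\omega)M_{k+1}'\le q_k(\omega)$, the decreasing limits
$$
p_j^*:=\lim_{k\to\infty}q_k(\omega)M_k'\cdots M_{j+1}'
$$
exist. They solve \eqref{F-3.5} and dominate every other solution. By \eqref{F-3.4} and
Lemma \ref{L-2.2},
$$
p_0'\le p_0^*=\lim_kq_k(\omega)\alpha_k=\lim_kg_k(\omega)=s(\omega)/c\,.
$$
Finally, $p_0^*-p_0'=(p_k^*-p_k')\alpha_k$ for every $k$. As $\alpha_k>0$, the equality
$p_0'=p_0^*$ forces $p_k'=p_k^*$ for all $k$.
\end{proof}

\section{Representation by local rules}

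Effectively closed subshifts, and in particular computable substitution systems, can be
simulated by subshifts of finite type \cite{Ho,DRS,AS1,AS2}. For our purpose the
simulation must add neither entropy nor invariant measures, so we give a construction in
which this can be checked directly. It runs a Turing machine on boards of growing size,
following Robinson \cite{Ro} and \cite{HM}. From now on local functions may take values in
any finite set, and $\tau_k$ denotes the shift, $(\tau_kw)_j=w_{j+k}$.

We use the following theorem of Mozes \cite[Theorem 4.5]{Mo}; see also \cite{HM}. Let
$\zeta$ replace each letter of a finite alphabet by a $3\times3$ array of letters. Let $W$
be the set of configurations on $\bZ^2$ all of whose finite patterns occur in arrays
$\zeta^n(a)$. Each $w\in W$ can be written as
\begin{equation}\label{F-4.1}
w=\tau_e\zeta(w')\,,\qquad e\in\{0,1,2\}^2,\quad w'\in W\,.
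\end{equation}
{\it If $e$ and $w'$ are always unique, then $W$ is a factor of a subshift of finite type
$\widetilde W$, and the factor map is injective on a Borel set which has full measure for
every invariant measure on $\widetilde W$.}

Let $\bD$ be the set of $3$-adic integers $x=\sum_{n\ge0}x_n3^n\in\bZ_3$ in which each of
the digits $0,1,2$ occurs infinitely often. It has full Haar measure and is preserved by
addition of integers and by multiplication by $3$. For $x\in\bD$ let $\low(x)$ be the first
nonzero digit, and define the {\it level}, {\it address} and {\it index} by
$$
\lev(x):=\min\{n:x_n=2\}\,,\qquad\adr(x):=\sum_{n<\lev(x)}x_n2^n\,,\qquad
\ind(x):=x_{\lev(x)+1}\,.
$$
For $(x,y)\in\bD^2$ let $F(x,y)$ record $\low(x)$, $\low(y)$, $\ind(x)$ and the truth
values of the six statements
\begin{gather*}
\lev(x)=\lev(y)\,,\qquad\lev(x)=\lev(y)+1\,,\qquad x\equiv0\bmod3^{\lev(y)+2}\,,\\
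\adr(x)=\adr(y)\,,\qquad\adr(x)=0\,,\qquad\adr(y)=0\,.
\end{gather*}

\begin{lemma}\label{L-4.1}
There are a subshift of finite type $\widetilde W$ on $\bZ^2$, a continuous map
$\theta:\widetilde W\to\bZ_3^2$ with $\theta\circ\tau_k=\theta+k$, and an invariant Borel
set $W_0\subset\theta^{-1}(\bD^2)$ of full measure for every invariant measure, such that
$\theta$ is injective on $W_0$ and $F\circ\theta$ agrees on $W_0$ with a local function.
\end{lemma}

\begin{proof}
A finite automaton computes $F(x,y)$ by reading the pairs $(x_n,y_n)$ in increasing order.
It stops one step after it has seen the digit $2$ in both coordinates. Hence $F$ is locally
constant on $\bD^2$. Moreover, the functions
$$
z\mapsto F(3^nz+k)\,,\qquad n\ge0,\quad k\in\{0,\dots,3^n-1\}^2,
$$
form a finite set $\cF$, since each is determined by the state of the automaton after $n$
steps. Put $\hat F(z):=(G(z))_{G\in\cF}$. For $G\in\cF$ and $e\in\{0,1,2\}^2$ the function
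$G(3z+e)$ is again in $\cF$. Therefore
$$
\zeta(\hat F(z)):=(\hat F(3z+e))_{e\in\{0,1,2\}^2}
$$
is a well-defined substitution on the alphabet $\hat F(\bD^2)$. Since $F(3z)=F(z)$, every
member of $\cF$ has the form $G(3z+e)$, and so $\zeta$ is injective on letters.

Each finite pattern of the configuration $w'$ in \eqref{F-4.1} has the form
$k\mapsto\hat F(z+k)$ for some $z\in\bD^2$. The corresponding pattern of $w$ is
$k\mapsto\hat F(3z+e+k)$. Now $x\bmod3$ can be read from $\low(x)$, $\low(x+3)$ and
$\low(x+6)$: it is their common value if they agree, and $0$ otherwise. Thus $e$, and then
$w'$, are uniquely and locally determined by $w$, and Mozes' theorem applies.

Iterating \eqref{F-4.1} yields digit pairs $e_0,e_1,\dots$ and a continuous equivariant map
$\theta(w):=\sum_ne_n3^n$ on $W$. For every $n$ we have $w_0=\hat F(z)$ for some
$z\in\bD^2$ with $z\equiv\theta(w)\bmod3^n$. If $\theta(w)\in\bD^2$, local constancy gives
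$w_0=\hat F(\theta(w))$, and hence $w_k=\hat F(\theta(w)+k)$ for all $k$. It remains to
compose $\theta$ with the factor map and to intersect $\theta^{-1}(\bD^2)$ with all
translates of the set provided by Mozes' theorem.
\end{proof}

The proof shows that $\theta\bmod3^n$ is a local function which can be computed from $n$.
Every invariant measure is mapped by $\theta$ to Haar measure, so the Borel set
$\theta(W_0)$ has full Haar measure.

Next we slow down a substitution sequence so that the boards have time to compute it.

\begin{lemma}\label{L-4.2}
Let $\sigma$ be a computable substitution sequence. There are finite sets $C_n$, maps
$\rho_n:C_{n+1}\to C_n^{\{0,1,2\}}$ and a computable sequence $0=m_0<m_1<\cdots$ with the
following properties.
\begin{itemize}
\item[\rm(a)] $C_{m_k}=B_k$, and the composite substitution from $C_{m_k}$ to
$C_{m_{k-1}}$ has the same letter frequencies as $\sigma_k$.
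\item[\rm(b)] The elements $\xi\in C_n$ have distinct binary codes $[\xi]$, which begin
with $1^n0$ and have length polynomially bounded in $n$. A one-tape Turing machine accepts
exactly the triples
$$
\bigl([\rho_n(\xi)_j],[\xi],j\bigr)\,,\qquad n\ge0,\quad\xi\in C_{n+1},\quad j\in\{0,1,2\},
$$
and accepts them in time polynomially bounded in $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a machine which prints $(B_1,\sigma_1),(B_2,\sigma_2),\dots$. Let $m_k'$ be the maximum
of $m_{k-1}$ and the time at which the $k$th item is completed, and put $m_k:=m_k'+r_k$.
Let $C_n:=B_{k-1}$ for $m_{k-1}\le n\le m_k'$. For $m_k'<n<m_k$ let $C_n$ consist of the
words of length $3^{n-m_k'}$ over $B_{k-1}$. The map $\rho_n$ repeats a letter three times
if $m_{k-1}\le n<m_k'$, cuts a word into thirds if $m_k'\le n<m_k-1$, and sends $a$ to the
thirds of $\sigma_k(a)$ if $n=m_k-1$. This gives (a).

The $k$th item enters the description of $C_n$, $C_{n+1}$ and $\rho_n$ only when
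$m_k'\le n$. So the first $n$ steps of the printing machine reveal which case applies and
supply all the data needed. In particular, these data have size $O(n)$, and (b) follows.
\end{proof}

\begin{prop}\label{P-4.3}
For every computable substitution sequence $\sigma$ there are a subshift of finite type $Y$
on $\bZ^2$ and a computable sequence of local functions $\lambda_k:Y\to B_k$ such that
$$
\mu\mapsto(\mu\circ\lambda_k^{-1})_{k\ge0}
$$
is an affine homeomorphism of $\cM(Y)$ onto $K(\sigma)$. Every $\mu\in\cM(Y)$ has zero
entropy.
\end{prop}

\begin{proof}
Take the data of Lemma \ref{L-4.2}. We may assume that the machine receives its two input
words on two tracks of a one-sided tape, with $j$ in the first cell, and that it stays at
rest after accepting. Choose $n_0$ so that for $n\ge n_0$ its running time in (b) and the
lengths of the codes of $C_n$ and $C_{n+1}$ are less than $2^n$.

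\medskip\noindent{\it Step 1: the geometry.}
Over a point $w\in W_0$, give the site $k$ the coordinates $(x,y)=\theta(w)+k$. Each row
and each column then has a level and an address. An {\it $n$-interval} is a set of
$3^{n+1}$ consecutive columns (or rows) beginning at a coordinate divisible by $3^{n+1}$.
It contains $2^n$ columns of level $n$, with addresses $0,\dots,2^n-1$ from left to right.
An $(n+1)$-interval is the parent of three $n$-intervals, numbered $0,1,2$. The number of an
$n$-interval is the index of each of its columns of level $n$.

A {\it node} is a site with $\lev(x)=\lev(y)\ge n_0$. The nodes of level $n$ in the product
of an $n$-interval of columns and an $n$-interval of rows form a $2^n\times2^n$
{\it board}. All nodes in one row, or in one column, have the same level. Hence they can
communicate along that line without meeting nodes of other levels.

\medskip\noindent{\it Step 2: the rules.}
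We define $Y$ by adding finitely many symbols to each site of $\widetilde W$, subject to
the rules below. The rules refer to $w$ only through the local function representing
$F\circ\theta$ and through $\theta\bmod3^{n_0+1}$, so they make sense on all of
$\widetilde W$. Symbols which belong to a row or column of level less than $n_0$, or are
otherwise unused, must be blank.
\begin{itemize}
\item[(R1)] Each column carries two symbols from $\{0,1,\text{blank}\}$, constant along the
column. Reading them on the columns of level $n$ of an $n$-interval $I$ gives two words
$v_I$ and $v_I'$ of length $2^n$.
\item[(R2)] Each site of a row of level $n\ge n_0$ carries a symbol from the same set. It
equals that of the left neighbor unless $x\equiv0\bmod3^{n+2}$. Where $\adr(x)=\adr(y)$, it
equals the first column symbol if $\lev(x)=n+1$, and the second if $\lev(x)=n$.
\item[(R3)] Each node holds a tape cell, possibly with the head and its state, and the cell
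is marked if $\adr(x)=0$. By copying from site to site along the row, a node knows the cells
of the nearest nodes on its left and right. From these it computes its {\it update}, the
content of its cell after one step of the machine. A neighbor on another board is recognized
by the mark and ignored. The update is copied upwards to the next node. A node with
$\adr(y)>0$ holds the update it receives. A node with $\adr(y)=0$ holds the two column
symbols and, if $\adr(x)=0$, also $\ind(x)$ and the head in its initial state.
\item[(R4)] The head may not leave its board. An update received by a node with $\adr(y)=0$
may not contain the head in a non-accepting state. In the bottom row of a board, a blank of
$v_I$ may not be followed by a non-blank.
\item[(R5)] For each $n_0$-interval $I$, the word $v_I$ is the code of an element of
$C_{n_0}$ followed by blanks.
\end{itemize}
These rules have finite range, so $Y$ is of finite type. Let $Y_0$ be the part of $Y$ over
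$W_0$. It has full measure for every invariant measure.

\medskip\noindent{\it Step 3: the configurations.}
A {\it labeling} assigns to every $n$-interval $I$ of columns, $n\ge0$, an element
$\xi_I\in C_n$, in such a way that the children of an $(n+1)$-interval $J$ have the labels
$\rho_n(\xi_J)$. We show that the points of $Y$ over $w\in W_0$ correspond bijectively to
the labelings, with $v_I$ equal to $[\xi_I]$ followed by blanks for $n\ge n_0$.

Consider a point of $Y$ over $w$. By (R2), $v_I'$ is the first half of $v_J$, where $J$ is
the parent of $I$. Suppose that $v_I$ codes $\xi_I\in C_n$, as it does for $n=n_0$ by (R5).
Let $j$ be the number of $I$. By (R3) and (R4) the machine accepts $(v_I,v_I',j)$, final
blanks omitted. Thus $v_I'$ codes some $\xi\in C_{n+1}$ with $\rho_n(\xi)_j=\xi_I$. This
code is shorter than $2^n$, so (R4) shows that $v_J$ is the same code followed by blanks.
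Induction gives the labels for $n\ge n_0$, and the maps $\rho_n$ give the remaining ones.

Conversely, a labeling determines the column symbols, then the row symbols, and then the
contents of all boards from the bottom upwards. Every copied symbol is determined too,
since each line of level at least $n_0$ has nodes arbitrarily far in both directions. Rule
(R4) holds by the choice of $n_0$.

Write $(x,y)=\theta(w)$, and let $\xi_n$ be the label of the $n$-interval containing the
origin. These intervals exhaust $\bZ$ because $x\in\bD$. Consequently $Y_0$ is Borel
isomorphic to the set of all $(x,y,(\xi_n))$ such that
\begin{equation}\label{F-4.2}
(x,y)\in\theta(W_0)\,,\qquad\xi_n=\rho_n(\xi_{n+1})_{x_{n+1}}\quad(n\ge0)\,.
\end{equation}
Each $\xi_n$ agrees on $Y_0$ with a local function which can be computed from $n$. Let
$\lambda_k$ be this function for $n=m_k$.

\medskip\noindent{\it Step 4: the invariant measures.}
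The vertical shift adds $1$ to $y$ and fixes $x$ and all $\xi_n$. The horizontal shift adds
$1$ to $x$ and fixes $y$. It also fixes $\xi_n$ unless $x\equiv-1\bmod3^{n+1}$. Hence, under
any $\mu\in\cM(Y)$,
\begin{equation}\label{F-4.3}
(x,y)\bmod3^{n+1}\ \text{ is uniformly distributed and independent of }\xi_n\,.
\end{equation}
By \eqref{F-4.2} and \eqref{F-4.3}, the law of $\xi_n$ is obtained from that of $\xi_{n+1}$
by the letter frequencies of $\rho_n$. Moreover, the law of $\xi_n$ determines the law of
$$
\Xi_n:=\bigl((x,y)\bmod3^{n+1},\ \xi_0,\dots,\xi_n\bigr)\,,
$$
and these laws together determine $\mu$. By Lemma \ref{L-4.2}\,(a), the map in the statement
therefore takes values in $K(\sigma)$ and is injective.

Conversely, a point of $K(\sigma)$ gives laws for all $\xi_n$ linked by the frequencies of
the $\rho_n$. Then \eqref{F-4.2} and \eqref{F-4.3} define consistent laws for the $\Xi_n$,
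and hence a probability measure on $Y_0$. It is invariant under the vertical shift. The
horizontal shift changes the law of $\Xi_n$ by at most $3^{-n}$ in total variation. Since
$\Xi_j$ is a function of $\Xi_n$ for $j\le n$, letting $n\to\infty$ shows that it does not
change the law of any $\Xi_j$. So the map is onto. It is a continuous affine bijection of
compact sets, hence a homeomorphism.

Finally, vertical invariance implies that $y$ has Haar distribution and is independent of
$(x,(\xi_n))$. Since $3^n\to0$ in $\bZ_3$ and translation is continuous in $L^1$, the symbols
at the sites $(0,0)$ and $(0,3^n)$ agree with probability tending to $1$. The conditional
entropy of the second given the first thus tends to $0$. By the chain rule it is an upper
bound for $h(\mu)$, so $h(\mu)=0$.
\end{proof}

\section{Representation of quantum spin systems}

We can now characterize the thermodynamic systems which have a planar model. When $K$ is a
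single point, effectiveness says that the number $s$ is computably approximable from above,
and the next theorem gives the two-dimensional case of the main result of \cite{HM}.

\begin{thm}\label{T-5.1}
For a thermodynamic system $(K,s,(u_i))$ the following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] The system is effective.
\item[\rm(ii)] There are a subshift of finite type $X$ on $\bZ^2$, a computable sequence of
rational-valued local functions $f_i$ on $X$ and a continuous affine map $\pi:\cM(X)\to K$
such that
$$
\mu(f_i)=u_i(\pi(\mu))\,,\qquad h(\mu)\le s(\pi(\mu))\qquad(\mu\in\cM(X))\,,
$$
and for each $\omega\in K$ exactly one $\mu\in\pi^{-1}(\omega)$ has $h(\mu)=s(\omega)$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i). Take $\sigma$ from Proposition \ref{P-3.2} and the corresponding $Y$ from
Proposition \ref{P-4.3}. After recoding, we may assume that $\lambda_0$ depends only on the
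symbol at the origin. Call the site $k$ {\it active} in $w\in Y$ if $\lambda_0(\tau_kw)=1$,
and put
$$
X:=\bigl\{(w,\eta)\in Y\times\{1,\dots,D\}^{\bZ^2}:
\eta_k=1\text{ whenever $k$ is not active in }w\bigr\}\,.
$$
For $\mu\in\cM(X)$ let $p\in K(\sigma)$ correspond to its marginal on $Y$. Define
$\pi(\mu):=\pi_0(p)$ and $f_i(w,\eta):=\tilde y_i(\lambda_i(w))$. Then
$\mu(f_i)=u_i(\pi(\mu))$ by \eqref{F-3.3}.

Since the marginal on $Y$ has zero entropy, the chain rule and subadditivity give
$$
h(\mu)=\inf_n\frac1{n^2}H_\mu(\eta_{\Lambda_n}\mid w_{\Lambda_n})\,,
$$
where $\Lambda_n$ is now a square and $H_\mu$ is the conditional Shannon entropy. Each term
is at most $c\,p_0(1)$. Equality holds if and only if, given $w_{\Lambda_n}$, the spins at
the active sites of $\Lambda_n$ are independent and uniform. So for each $p$ we have
$h(\mu)\le c\,p_0(1)$, with equality for exactly one $\mu$. Together with Proposition
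\ref{P-3.2} this proves (ii).

Assume (ii). For $u\in V$ let $f$ be the same linear combination of the $f_i$. Then
$P(u)=P_X(f)$ by \eqref{F-1.2}. Let $f$ depend on the coordinates in a square $\Lambda$. Let
$Z_n$ be the sum of $\exp(-\sum_{k\in\Lambda_n}f\circ\tau_k)$ over all patterns on
$\Lambda_n+\Lambda$ which contain no forbidden pattern. Then $n^{-2}\log Z_n\to P_X(f)$
\cite[Chapter 3]{Ru}, and $Z_{jn}\le Z_n^{j^2}$. Hence $P_X(f)<0$ if and only if $Z_n<1$ for
some $n$. As $Z_n$ is computable, (i) follows.
\end{proof}

\begin{thm}\label{T-5.2}
For all $d\ge2$ and $\nu\ge1$ there are a subshift of finite type $X$ on $\bZ^2$, a linear
map $T$ from $\cA_\loc^\sa$ to the local functions on $X$, and a continuous affine surjection
$\pi:\cM(X)\to\cS_\gamma(\cA)$ such that the following hold for every $A\in\cA_\loc^\sa$.
\begin{itemize}
\item[\rm(a)] $\mu(TA)=\pi(\mu)(A)$ for all $\mu\in\cM(X)$.
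\item[\rm(b)] $P_X(TA)=P(A)$.
\item[\rm(c)] $\pi$ restricts to an affine homeomorphism from the equilibrium measures of
$TA$ onto the equilibrium states of $A$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{L-2.1} we can apply Theorem \ref{T-5.1}. Put $TA_i:=f_i$ and extend linearly
over $\bR$. This gives (a), and hence
$$
h(\mu)-\mu(TA)\le s(\pi(\mu))-\pi(\mu)(A)\le P(A)\,.
$$
The second inequality is an equality exactly when $\pi(\mu)$ is an equilibrium state of $A$.
The first is an equality for exactly one $\mu$ in each fiber of $\pi$. This proves (b) and
the bijectivity in (c). The set of equilibrium measures is compact because $h$ is upper
semicontinuous, so the bijection is a homeomorphism.
\end{proof}

In particular, the ergodic equilibrium states of the two systems correspond one to one, and
the quantum equilibrium expectation of any local observable $B$ is the classical expectation
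of $TB$.

In a {\it vertex model} the edges of $\bZ^2$ take finitely many colors, and a set $\Sigma$
of color combinations is allowed around each vertex. Its pressure is taken on squares with
free boundary conditions.

\begin{cor}\label{C-5.3}
For any $B_1,\dots,B_r\in\cA_\loc^\sa$ there are a vertex model on $\bZ^2$ and functions
$\eps_1,\dots,\eps_r:\Sigma\to\bR$ with the following property. For every $J\in\bR^r$, the
model with the positive weights $\exp(-\sum_iJ_i\eps_i(v))$, $v\in\Sigma$, has pressure
$P(\sum_iJ_iB_i)$, and its simplex of equilibrium measures is affinely homeomorphic to the
simplex of equilibrium states of $\sum_iJ_iB_i$.
\end{cor}

\begin{proof}
Choose a square of side at least $2$ which contains the forbidden patterns of $X$ and the
coordinates on which the $TB_i$ depend. Let $\Sigma$ consist of the patterns on this square
containing no forbidden pattern. Color the four edges of such a pattern by its overlaps with
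the four neighboring translates of the square. The resulting vertex model is conjugate to
$X$, and $TB_i$ becomes a function $\eps_i$ of one vertex.
\end{proof}

\begin{remark}\label{R-5.4}
Theorem \ref{T-5.2} holds for lattice fermions too, with even local observables in place of
$\cA_\loc^\sa$. Indeed, the properties of invariant states, mean entropy and pressure used in
Lemma \ref{L-2.1} are established for them in \cite{AM}. So Corollary \ref{C-5.3} covers the
Hubbard model in any dimension, with hopping, repulsion and chemical potential as the
parameters. The proof of (ii)$\Rightarrow$(i) works on every $\bZ^m$, so every classical
subshift of finite type has a planar model in the same sense.
\end{remark}

\section{Concluding remarks: necessity of hard constraints and of two dimensions}

Let $A:=\sigma_0^x\sigma_1^x+\sigma_0^y\sigma_1^y$, in terms of Pauli matrices, be the energy
of the XY chain. Its pressure is \cite{LSM}
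\begin{equation}\label{F-6.1}
p(\beta):=P(\beta A)=\frac1{2\pi}\int_0^{2\pi}\log\bigl(2\cosh(2\beta\cos k)\bigr)\,dk\,.
\end{equation}
This one example shows that $X$ in Theorem \ref{T-5.2} can be neither unconstrained nor
one-dimensional, even if additive constants in energy and entropy are allowed.

\begin{thm}\label{T-6.1}
Suppose that
\begin{itemize}
\item[\rm(a)] $X=\Sigma^{\bZ^m}$ for some finite $\Sigma$ and some $m\ge1$, or
\item[\rm(b)] $X$ is a subshift of finite type on $\bZ$.
\end{itemize}
Then there is no local function $f$ on $X$ for which $P_X(\beta f)-p(\beta)$ is an affine
function of $\beta>0$.
\end{thm}

\begin{proof}
Suppose that such an $f$ exists.

(a) We use a congruence of Kummer type. Let $R$ be the subring of $\bR$ generated by $1/2$,
$1/|\Sigma|$ and the finitely many values of $f$, and let $\mathfrak m$ be a maximal ideal of
$R$. A field which is finitely generated as a ring is finite. Thus $R/\mathfrak m$ has $Q$
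elements, where $Q$ is a power of an odd prime $\ell$.

On the discrete torus of side $L$ let $E(\eta):=-\sum_kf(\tau_k\eta)\in R$ and
$Z(\beta):=|\Sigma|^{-L^m}\sum_\eta e^{\beta E(\eta)}$. Put $z_n:=Z^{(n)}(0)\in R$ and
$\kappa_n:=(\log Z)^{(n)}(0)$. Differentiating $Z'=Z\,(\log Z)'$ gives
\begin{equation}\label{F-6.2}
z_{n+1}=\sum_{j=0}^n\binom nj\kappa_{j+1}z_{n-j}\,.
\end{equation}
As $z_0=1$, all $\kappa_n$ belong to $R$. Modulo $\mathfrak m$ we have $E^Q\equiv E$, so
$z_Q\equiv z_1$ and $z_{Q+1}\equiv z_2$. Also $\binom Qj\equiv0$ for $0<j<Q$. Hence
\eqref{F-6.2} with $n=Q$ yields
\begin{equation}\label{F-6.3}
\kappa_{Q+1}\equiv z_2-z_1^2=\kappa_2\pmod{\mathfrak m}\,.
\end{equation}

By the high-temperature expansion \cite{Si}, $L^{-m}\log Z(\beta)$ converges uniformly on a
complex neighborhood of $0$, and for real $\beta$ the limit is $P_X(\beta f)-\log|\Sigma|$.
Therefore $L^{-m}\kappa_n\to p^{(n)}(0)$ for $n\ge2$. A joint cumulant of translates of $f$
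under the product measure vanishes unless their supports form a connected cluster. So
$L^{-m}\kappa_n$ does not depend on $L$ once $L$ is large. Taking for $L$ a large power of
$2$, we get from \eqref{F-6.3}
$$
p^{(Q+1)}(0)-p''(0)\in\mathfrak m\,.
$$

On the other hand, \eqref{F-6.1} gives
$$
p^{(2j)}(0)=\binom{2j}j\tanh^{(2j-1)}(0)\,,
$$
and the derivatives of $\tanh$ at $0$ are integers. Thus $p''(0)=2$. Since
$(1+t)^{Q+1}\equiv(1+t)(1+t^Q)\pmod\ell$ and $Q\ge3$, the middle binomial coefficient of order
$Q+1$ is divisible by $\ell$. So $p^{(Q+1)}(0)\in\mathfrak m$. It follows that
$2\in\mathfrak m$, which is impossible because $2$ is invertible in $R$.

(b) After recoding, $P_X(\beta f)$ is the logarithm of the spectral radius of a matrix with
entries $e^{-\beta\eps(a,b)}$ on the edges of a finite directed graph and $0$ elsewhere.
Subtract from $\eps$ the least mean energy of a cycle, which changes the pressure by a linear
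function. All cycles now have nonnegative energy. Adding a suitable coboundary $g(a)-g(b)$, we
may therefore assume that $\eps\ge0$ and that $\eps$ vanishes along some cycle. As
$\beta\to\infty$, the matrix converges exponentially fast to one of spectral radius at least
$1$. Eigenvalues are H\"older continuous in the entries, so $P_X(\beta f)$ approaches an affine
function exponentially fast. However,
$$
p(\beta)-\frac{4\beta}\pi=\frac1{2\pi}\int_0^{2\pi}\log\bigl(1+e^{-4\beta|\cos k|}\bigr)\,dk
$$
tends to $0$ and is bounded below by a positive multiple of $1/\beta$ for $\beta\ge1$. This is
a contradiction.
\end{proof}

We close with the limits of Theorem \ref{T-5.2}. It concerns translation-invariant equilibrium
in the sense of the variational principle. In the presence of hard constraints an invariant
solution of the DLR equations need not be an equilibrium measure, and no correspondence is
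asserted for such solutions. The map $T$ need not be multiplicative, so the quantum correlation
$\omega(B\gamma_k(B))$ of distant observables is represented by $T(B\gamma_k(B))$ and not by
the classical correlation of $TB$. Finally, the construction involves exhaustive searches and
gives no useful bound on the range of $TB$. It therefore provides no efficient method of
simulation, and it does not conflict with the obstructions of \cite{Ha,RK}.

\end{document}
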